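\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\F{{\bf F}}\def\PP{{\bf P}}
\def\E{{\cal E}}\def\cL{{\cal L}}\def\im{{\rm im}}\def\e{\varepsilon}

\begin{document}
\title{Geometric extensions are not topological invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The geometric extension of a complex variety is the dense summand common to the direct images of the constant sheaf from all resolutions. In characteristic zero it is the intersection complex. We show that in every characteristic $p>0$ it is not a topological invariant. There are homeomorphic hypersurfaces in $\PP^4$ whose geometric extensions have different stalks and whose pure homology is different. For fourfolds, topology does not even decide whether the geometric extension equals the intersection complex. For surfaces invariance holds.

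\vskip6pt\noindent{\sc Key words}: Geometric extension, intersection homology, integral weight filtration, link of a singularity.
\end{abstract}

\section{Introduction}

Let $X$ be an irreducible complex variety and $k$ a field. P.~McNamara (\cite{Mc}, \S5) and C.~Hone--G.~Williamson (\cite{HW}, Theorem 1.2) proved that there is an indecomposable complex $\E(X,k)$ with dense support, unique up to isomorphism, which is a summand of $R\pi_*k$ for every resolution $\pi:\widetilde X\to X$. It is called the {\it geometric extension}. Its stalks bound from below the cohomology of the fibers of all resolutions. Its global counterpart is {\it pure homology}
$$PH_j(X;\Lambda)=\pi_*H_j(\widetilde X;\Lambda)\subset H_j(X;\Lambda),$$
which we consider for projective $X$ with isolated singularities and for $\Lambda=\Z$ or $k$. This is the smallest term of the weight filtration with coefficients in $\Lambda$, see \cite{GS}, \cite{To}.

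In characteristic zero both objects depend only on the topology of $X$. The Decomposition Theorem \cite{BBD} identifies $\E(X,k)$ with the intersection complex $IC(X,k)$, which is a topological invariant by \cite{GM2}. A.~Weber \cite{We} showed that pure homology is the image of intersection homology, hence also invariant. (The whole weight filtration is not, see \cite{SS}.)

In characteristic $p$ the intersection complex is still a topological invariant, but it may differ from $\E(X,k)$. On Schubert varieties and similar spaces $\E(X,k)$ is a parity sheaf \cite{JMW}, and so it is characterized by conditions on its stalks and costalks. Hone and Williamson point out that in general no characterization intrinsic to the space is known (\cite{HW}, \S1.4). We prove that no characterization in terms of the underlying topological space can exist. All complexes are normalized to be $k$ in degree $0$ on the smooth locus.

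\begin{thm}\label{t3}
For every prime $p$ there are hypersurfaces $Y_0,Y_1\subset\PP^4$ with isolated singularities, points $o_i\in Y_i$ and an integer $r$ such that:
\begin{description}
\item[\sc(a)] There is a homeomorphism $(Y_0,o_0)\to(Y_1,o_1)$.
\item[\sc(b)] If ${\rm char}\,k=p$, the stalk of $\E(Y_i,k)$ at $o_i$ has Poincar\'e polynomial
$$1+(r+i)\,t^2+(2-i)\,t^3.$$
All other stalks are $k$.
\item[\sc(c)] $H_3(Y_i;\Z)/PH_3(Y_i;\Z)\simeq\Z^r\oplus(\Z/p)^i$, and $PH_3(Y_i;\F_p)$ has codimension $r+i$ in $H_3(Y_i;\F_p)$.
\end{description}
\end{thm}

The geometric extension of $Y_i\times\PP^s$ is the pull-back of $\E(Y_i,k)$, as one sees by restricting its summands to the slices $Y_i\times pt$. We obtain:

\begin{cor}
In every dimension $n\geq3$ and every positive characteristic the geometric extension is not a topological invariant. Neither are the Euler characteristics of its stalks.
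\end{cor}

The standard examples with $\E\neq IC$, such as $\C^2/\pm1$ in characteristic $2$, are explained by torsion in the homology of a link. The link in Theorem \ref{t3} has torsion too. One could therefore hope that topology at least determines the primes at which $\E\neq IC$. This also fails. Put
$$\nu=p^2+p+1,\qquad e=\gcd(2,p),\qquad 2g=(p-1)(e\nu+p),$$
and consider the germs at $0\in\C^5$ of the hypersurfaces
\begin{align*}
Z_0:&\quad uv+x^2+y^{2g+1}+z^{4g+2}=0,\\
Z_1:&\quad z^p+x\,(y_1y_2+y_3^{p^2})=x^{p+1}+y_1^\nu+y_2^\nu.
\end{align*}

\begin{thm}\label{t4}
The singularities $Z_0$ and $Z_1$ are isolated, and:
\begin{description}
\item[\sc(d)] Both links are homeomorphic to the connected sum of $2g$ copies of $S^3\times S^4$. In particular the germs are homeomorphic and the links have no torsion in homology.
\item[\sc(e)] $\E(Z_0,k)=IC(Z_0,k)$ for every field $k$.
\item[\sc(f)] If ${\rm char}\,k=p$, then $IC(Z_1,k)$ is not a summand of $R\pi_*k$ for any resolution $\pi$ of $Z_1$.
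\end{description}
\end{thm}

The dimensions in these two theorems are the smallest possible, in the following sense.

\begin{thm}\label{t2}\mbox{}
\begin{description}
\item[\sc(g)] If $f:X\to Y$ is a homeomorphism of irreducible varieties of dimension at most $2$, then $f^*\E(Y,k)\simeq\E(X,k)$.
\item[\sc(h)] Let $X$ be a normal threefold with isolated singularities. If the integral homology of its links has no $p$-torsion and ${\rm char}\,k=p$, then $\E(X,k)=IC(X,k)$.
\end{description}
\end{thm}

All the proofs come down to deciding which cohomology classes of a link extend over a resolution. The homeomorphisms come from the classification theorems of Smale, Wall and Kreck. Smale's theorem was used to compare links of threefolds in \cite{BFSV}. Our homeomorphisms are abstract: we do not claim that they extend to the ambient spaces.

Homology has integer coefficients unless others are shown. We use freely the following facts from \cite{Mi}. The link of an isolated hypersurface singularity of dimension $n\geq3$ is $(n-2)$-connected. It bounds the Milnor fiber, which is a parallelizable handlebody with handles of index $n$.

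\section{Description through the link}

Let $(X,o)$ be a normal germ of dimension $n\geq2$, smooth outside $o$, with link $M$. Choose a resolution which is an isomorphism outside $o$, and let $N$ be the preimage of a closed conical neighborhood of $o$. Then $\partial N=M$ and $N$ retracts onto the exceptional set $D$. Define
$$P^j(M;\Lambda)=\im\big(H^j(N;\Lambda)\to H^j(M;\Lambda)\big).$$
We identify classes on $M$ with classes on the punctured neighborhood. By Poincar\'e duality for manifolds with boundary,
\begin{equation}\label{half}
P^{2n-1-j}(M;k)\ \hbox{ is the annihilator of }\ P^j(M;k).
\end{equation}

\begin{lem}\label{test}
Let $\phi$ be a nonconstant holomorphic map from a connected complex manifold $G$ to the conical neighborhood of $o$. If $\xi\in P^j(M;\Lambda)$, then $\phi^*\xi$ extends from $G\setminus\phi^{-1}(o)$ to $G$. In particular $P^j$ does not depend on the resolution.
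\end{lem}

\begin{proof}
There is a smooth proper modification $G'\to G$, an isomorphism outside $\phi^{-1}(o)$, on which $\phi$ lifts to $N$. Pull back an extension of $\xi$ to $G'$ and push it forward to $G$ using Poincar\'e duality.
\end{proof}

\begin{lem}\label{stalk}
Let $X$ be normal, and let $S\subset X$ be a finite set containing the singular points, with links $M_o$. Let $j:X\setminus S\to X$ and $i_o:\{o\}\to X$ be the inclusions. Then there is a distinguished triangle
$$\E(X,k)\to Rj_*k\to\bigoplus_{o\in S}i_{o*}\big(H^*(M_o;k)/P^*(M_o;k)\big)\to$$
whose second arrow is the quotient map on stalks. In particular the stalk of $\E(X,k)$ at $o$ is $P^*(M_o;k)$. We have $\E(X,k)\simeq IC(X,k)$ if and only if $P^j(M_o;k)=H^j(M_o;k)$ for all $o$ and all $j<n$.
\end{lem}

\begin{proof}
Let $A=R\pi_*k$ and let $i$ be the inclusion of $S$. In the triangle $A\to Rj_*k\to i_*i^!A[1]$ the second arrow is, by adjunction, just a map of graded vector spaces $\bigoplus H^*(M_o;k)\to H^*(i^!A[1])$. Its kernel is $\bigoplus P^*(M_o;k)$. Write it as the quotient map followed by a split injection. Then $A$ becomes the sum of a complex supported on $S$ and the complex $A'$ defined by the triangle in the statement.

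The stalks of $A'$ at $S$ inject into those of $Rj_*k$. So $A'$ has no summand supported on $S$, hence it is indecomposable and equal to $\E(X,k)$. The last assertion follows from (\ref{half}), since $IC(X,k)=\tau_{<n}Rj_*k$.
\end{proof}

\begin{lem}\label{low}
If $j<n$ and $j\leq2$, then $P^j(M;\Z)=H^j(M;\Z)$.
\end{lem}

\begin{proof}
The quotient is finite because $\E(X,\Q)=IC(X,\Q)$. It embeds in $H^{j+1}(N,M)=H_{2n-j-1}(D)$. The set $D$ has real dimension at most $2n-2$, and $H^{2n-2}(D)$ is free on the components of that dimension. Therefore $H_l(D)$ has no torsion for $l\geq2n-3$.
\end{proof}

\begin{lem}\label{image}
Let $n=3$ and let $M$ be simply connected. Then
$$I=\im\big(H_2(M)\to H_2(N)\big)$$
is a direct summand of $H_2(N)$ of rank $b_2(M)$, and $P^2(M;k)\simeq{\rm Hom}(I,k)$.
\end{lem}

\begin{proof}
The quotient $H_2(N)/I$ embeds in the free group $H_2(N,M)=H^4(D)$. The rank is given by Lemma \ref{low}. Both $M$ and $N$ are simply connected, so $H^2(-;k)={\rm Hom}(H_2(-),k)$ for them.
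\end{proof}

\section{Proof of {\sc(g)} and {\sc(h)}}

Under the assumption of {\sc(h)} we have $H^j(M;k)=H^j(M)\otimes k$. So {\sc(h)} follows from Lemmas \ref{stalk} and \ref{low}.

We turn to {\sc(g)}. The homeomorphism lifts to the normalizations (\cite{GM1}, \S4). The complex $\E(X,k)$ is the dense summand of the direct image of the geometric extension of the normalization. This settles the case of curves and reduces the case of surfaces to normal ones.

For a normal surface $H^2(N)=H^2(D)$ is free, so $H^1(N;k)=H^1(N)\otimes k$. By Lemma \ref{low}, $P^1(M;k)$ is the image of $H^1(M)\otimes k$. Moreover $P^0=H^0$, and $P^2$, $P^3$ are determined by (\ref{half}). This description is topological. It remains to apply Lemma \ref{stalk} to finite sets $S$ and $f(S)$ containing the singular points of $X$ and $Y$.\qed

\section{Two threefold singularities with the same link}

Put
$$r=(12p-1)(132p^2-36p+4),\qquad m=(r+4)/12\in\Z.$$

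\begin{prop}\label{germs}
There are isolated hypersurface singularities $X_0,X_1\subset\C^4$ whose links $M_i$ and groups $I_i$ of Lemma \ref{image} satisfy
$$H_2(M_i)\simeq\Z^r\oplus(\Z/p)^2,\qquad I_i\simeq\Z^r\oplus(\Z/p)^i.$$
There is an orientation preserving diffeomorphism $M_0\to M_1$.
\end{prop}

\begin{proof}
By \cite{Sm} (see also \cite{Ba}), a closed simply connected spin $5$-manifold is determined up to oriented diffeomorphism by $H_2$, and the torsion of $H_2$ has the form $\Gamma\oplus\Gamma$. So it is enough to compute the groups.

\medskip\noindent{\sc The germ $X_0$}. Let
$$X_0:\quad x^2+y^3+z^{6m}+w^{6mp}=0.$$
Let $K\subset M_0$ be the link of the surface $X_0\cap\{w=0\}$. Let $H$ be the second homology of the Milnor fiber of this surface, with monodromy $T$. The manifold $M_0$ is the $6mp$-fold cyclic cover of $S^5$ branched along $K$. It is an open book with the same page, and the inclusion of a page gives (see \cite{DK})
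$$H_2(M_0)=H/(1+T+\dots+T^{6mp-1})H=H/p\,\sigma H.$$
Here $\sigma$ is the norm element of the cyclic group $C$ of order $6m$, which acts through $T$.

By the Thom--Sebastiani theorem $H=\Z[\zeta]\otimes(\Z[C]/\sigma)$, where the generator acts on the first factor by a primitive sixth root of unity $\zeta$. Thus $H$ has rank $12m-2=r+2$, and $H^C$ is a direct summand of rank $2$. The module $\Z[\zeta]\otimes\Z[C]$ is free over $\Z[C]$ and $\zeta-1$ is a unit. Hence Tate cohomology gives
$$H^C/\sigma H=\widehat H^0(C,H)\simeq\widehat H^1(C,\Z[\zeta])=\Z[\zeta]/(\zeta-1)=0.$$
So $H_2(M_0)=H/pH^C\simeq\Z^r\oplus(\Z/p)^2$.

The torsion of this group is generated by $H^C=\ker(T-1)$, which is the image of $H_2(K)$. The group $H_2(K)$ maps to zero in any resolution of the surface, because the intersection matrix of the exceptional curves is nondegenerate. Some resolution of the surface maps to the resolution of $X_0$. Therefore $I_0$ is a quotient of $\Z^r$. It has rank $r$, so $I_0\simeq\Z^r$.

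\medskip\noindent{\sc The germ $X_1$}. We take a superisolated singularity in the sense of \cite{Lu}. Let $g_1(x,y,z)$ define an irreducible plane curve of degree $11p$ whose singularities are exactly $p^2-1$ nodes. Such curves exist by Severi's theorem. Let $g_2(x,y,z)$ be a general form of degree $p$. Put $d=12p$ and
$$V=\{w^d=g_1g_2\}\subset\PP^3.$$
The curve $V_\infty=V\cap\{w=0\}$ has $12p^2-1$ nodes. These are the only singular points of $V$, and they are of type $A_{d-1}$.

We claim that $H^3(V)=\Z/p$. The complement $F=V\setminus V_\infty$ is the surface $g_1g_2=1$ in $\C^3$. The cone $g_1g_2=0$ has normal crossings outside the origin, so its complement has abelian fundamental group \cite{LS}. Hence $H_1(F)=\Z$, the isomorphism being the winding number of $g_1/w^{11p}$. In the exact sequence
$$H^2(V_\infty)\to H^3_c(F)=H_1(F)\to H^3(V)\to0$$
the first map sends the two components to their meridians. The function $g_1/w^{11p}$ has orders $p$ and $-11p$ along these components. This proves the claim.

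We also have $H^1(V)=0$, $H^4(V)=\Z$ and
$$\chi(V)=d^3-4d^2+6d-(d-1)(12p^2-1)=r+3.$$
Therefore $H_3(V)=0$ and $H_2(V)\simeq\Z^{r+1}\oplus\Z/p$.

Let $\ell$ be a linear form which is nonzero at the singular points of $V$, and let
$$X_1:\quad w^d-g_1g_2+\ell^{d+1}=0.$$
The blow-up of the origin has local equation $w^d-g_1g_2+t\ell^{d+1}=0$, where $t=0$ is the exceptional divisor. It is smooth along $t=0$. So the singularity is isolated and has a resolution with $D=V$. The sequence of the pair $(N,M_1)$ reads
$$0\to H^3(V)=\Z/p\to H_2(M_1)\to H_2(V)\to H^4(V)=\Z\to0.$$
Thus $I_1\simeq\Z^r\oplus\Z/p$, and the torsion of $H_2(M_1)$ has order $p^2$. Being of the form $\Gamma\oplus\Gamma$, it is $(\Z/p)^2$.
\end{proof}

\section{Proof of {\sc(a)}}

The intersection form of the Milnor fiber of $X_i$ is skew and has a radical of rank $r$. So the Milnor numbers of $X_0$ and $X_1$ have the same parity. The threefold singularity $A_2$ has Milnor number $2$ and link $S^5$. Form two collections of germs, each consisting of $X_i$ and some copies of $A_2$, with equal sums of Milnor numbers.

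Place the germs of the $i$-th collection at a finite set $S_i\subset\PP^4$. Consider the forms of degree $a$ which at each point of $S_i$ lie in $(f)+\mathfrak m^c$, where $f$ is the prescribed equation and $c$ is large. Choose one large $a$ for both $i$, so that these linear systems embed $\PP^4\setminus S_i$. Let $Y_i$ be a general member. By Bertini's theorem and finite determinacy it has exactly the prescribed singularities. Let $o_i$ be the point of type $X_i$. By the Lefschetz theorem for general hyperplane sections of smooth quasi-projective varieties (\cite{GM3}, Part II, \S1.2), the inclusion $Y_i\setminus S_i\subset\PP^4\setminus S_i$ is an isomorphism on $\pi_j$ for $j\leq2$.

Let $W_i^\circ$ be the complement in $Y_i$ of open conical neighborhoods of the singular points. Let $W_i$ be obtained by filling the boundary spheres with discs. Then $Y_i$ is homeomorphic to $W_i$ with a cone attached to $\partial W_i=M_i$. The manifold $W_i$ is simply connected, $H_2(W_i)=\Z$, and the hyperplane class $h$ generates $H^2(W_i)$. Moreover
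$$h|_{M_i}=0,\qquad w_2=(5-a)h,\qquad p_1=(5-a^2)h^2.$$
The sums of Milnor numbers agree, so $\chi(Y_0)=\chi(Y_1)$ and $\chi(W_0)=\chi(W_1)$.

We apply a theorem of Kreck (\cite{Kr}, Theorem 5 and Corollary 4). {\it Suppose that two compact simply connected $6$-manifolds have the same Euler characteristic and have normal $2$-smoothings in the same fibration ${\cal B}\to BO$. Let $f$ be a diffeomorphism of their boundaries compatible with the smoothings. If the closed manifold obtained by gluing along $f$ is ${\cal B}$-bordant to zero, then $f$ extends to a diffeomorphism.}

In our case ${\cal B}=\C\PP^\infty\times BSpin$, twisted by the Hopf bundle when $a$ is even, and the smoothings are given by $h$. The diffeomorphism $f:M_0\to M_1$ of Proposition \ref{germs} is compatible with them, since $M_i$ is simply connected and $h|_{M_i}=0$. The bordism group is $\Omega_6^{Spin}(\C\PP^\infty)$ or $\Omega_6^{Spin^c}$. Each is free of rank $2$ and is detected by the numbers $h^3$ and $p_1h$. The class $h$ lifts uniquely to $H^2(W_i,M_i)$, and the relative numbers of $W_i$ are $a$ and $a(5-a^2)$ for both $i$. So both numbers vanish on $W_0\cup_f-W_1$. Hence $W_0$ and $W_1$ are diffeomorphic, and we extend the diffeomorphism over the cones.\qed

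\section{Proof of {\sc(b)} and {\sc(c)}}

In characteristic $p$ the Betti numbers of $M_i$ are $1,0,r+2,r+2,0,1$. By Lemma \ref{image} and Proposition \ref{germs}, $\dim P^2(M_i;k)=r+i$. By (\ref{half}), $\dim P^3=2-i$ and $P^5=0$. At the other singular points the link is a sphere and $P^*=H^0$. Now {\sc(b)} follows from Lemma \ref{stalk}.

Write a resolution of $Y_i$ as $W_i^\circ\cup N_i$, where $N_i$ is the union of the resolved conical neighborhoods. We have $H_3(Y_i;\Lambda)=H_3(W_i^\circ,\partial W_i^\circ;\Lambda)$. By the sequence of the pair $(W_i^\circ\cup N_i,N_i)$, the quotient of this group by pure homology is the image of the composition
$$H_3(W_i^\circ,\partial W_i^\circ;\Lambda)\to H_2(\partial W_i^\circ;\Lambda)=H_2(M_i;\Lambda)\to H_2(N_i;\Lambda).$$
The first map is onto, because $H_2(W_i^\circ;\Lambda)=\Lambda$ is detected by $h$ and $h|_{M_i}=0$. By Lemma \ref{image} the image is $I_i\otimes\Lambda$. This proves {\sc(c)}.\qed

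\section{The link of $Z_1$}\label{link}

We write $Z_1$ as a perturbation of a product of two surface singularities. In $\C^3\times\C^3$ it is given by
$$A(x)=q(y),\qquad B(y)=\rho(x),$$
where
$$A=x_1x_2+x_3^p,\quad \rho=x_2+x_1^p,\quad B=y_1y_2+y_3^{p^2},\quad q=y_1^\nu+y_2^\nu.$$
Eliminating $x_2$ gives the equation in the introduction. Give $x$ the weights $(p,p^2,p+1)$ and $y$ the weights $(p^2,p^2,2)$. The four polynomials are weighted homogeneous of degrees
$$d_A=p(p+1),\quad d_\rho=p^2,\quad d_B=2p^2,\quad d_q=\nu p^2.$$
We use weighted norms $\|x\|=(\sum|x_i|^{2l/w_i})^{1/2l}$, and likewise $\|y\|$, where $l$ is a common multiple of the weights $w_i$. The links
$$L=\{A=0,\ \|x\|=1\},\qquad L'=\{B=0,\ \|y\|=1\}$$
are lens spaces with fundamental groups $\Z/p$ and $\Z/p^2$. Each group is generated by the circle on the first coordinate axis.

Weighted rescaling of $x$ and $y$ by positive numbers $\tau_1$ and $\tau_2$ turns $Z_1$ into
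\begin{equation}\label{scale}
Z_\e:\quad A=\e_1q,\quad B=\e_2\rho,\qquad\hbox{where}\quad
\e_1=\tau_2^{d_q}/\tau_1^{d_A},\quad \e_2=\tau_1^{d_\rho}/\tau_2^{d_B}.
\end{equation}
Put
$$U_1(\e)=Z_\e\cap\{\|x\|\leq1,\ \|y\|=1\},\qquad U_2(\e)=Z_\e\cap\{\|x\|=1,\ \|y\|\leq1\}.$$
The following lemma is proved in the Appendix.

\begin{lem}\label{trans}
There is $\delta>0$ such that for $0\leq\e_1,\e_2\leq\delta$ the equations of $Z_\e$ cut out $U_1\cap U_2$ transversally. They cut out $U_i$ transversally if moreover $\e_i>0$.
\end{lem}

Take $(\tau_1,\tau_2)=(\tau^3,\tau)$. Then $\e_1,\e_2\to0$ as $\tau\to0$, since $\nu\geq7$. So the small level sets of $\max(\|x\|^{1/3},\|y\|)$ on $Z_1$ consist of smooth points, and the singularity is isolated. By semialgebraic triviality such a level set is homotopy equivalent, by inclusion, to the punctured conical neighborhood. For cohomological purposes we may thus write the link as
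$$M=U_1\cup U_2.$$
On $U_1$ the point $y$ is close to $L'$, and on $U_2$ the point $x$ is close to $L$. Tubular retractions give maps $U_1\to L'$ and $U_2\to L$. Together they identify the common boundary $U_1\cap U_2$ with $L\times L'$.

\begin{lem}\label{free}
The groups $H^4(U_1)$ and $H^4(U_2)$ are free, of ranks $e\nu(p-1)$ and $p(p-1)$.
\end{lem}

\begin{proof}
By Lemma \ref{trans} and Ehresmann's theorem we may set $\e_2=0$ in $U_1$:
$$U_1\simeq\{(x,y):\ \|x\|\leq1,\ y\in L',\ A(x)=\e_1q(y)\}.$$
Project to $L'$. The fibers over the zeros of $q$ are contractible. Over $O=L'\setminus\{q=0\}$ the fiber is the Milnor fiber of $A$. Its reduced cohomology is
$$R_p=\Z[t]/(1+t+\dots+t^{p-1})$$
in degree $2$. These groups form a local system $\cL$ on $O$. Its monodromy along a loop on which $q$ has winding number $j$ is $t^j$. The Leray spectral sequence and Poincar\'e duality give
$$H^4(U_1)=H^2_c(O;\cL)=H_1(O;\cL).$$

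The two-dimensional compact torus acts on $L'$ with quotient an interval. The end orbits are the circles $\alpha$ and $\beta$ on the first and second axes. The zeros of $q$ form parallel circles in a single middle orbit. So $O$ is a union of two solid tori, with cores $\alpha$ and $\beta$, glued along annuli. Denote the cores of the annuli by $\gamma$. The Mayer--Vietoris sequence with coefficients in $\cL$ is
\begin{equation}\label{mv}
\bigoplus_\gamma H_1(\gamma)\to H_1(\alpha)\oplus H_1(\beta)\to H_1(O)\to\bigoplus_\gamma H_0(\gamma)\to H_0(\alpha)\oplus H_0(\beta).
\end{equation}
In the torus coordinates $(y_1,y_3)$ the equation $q=0$ reads $(y_1^2y_3^{-p^2})^\nu=1$. Hence there are $e\nu$ annuli. Along each $\gamma$ the winding number of $q$ is $\nu p^2/e$, a multiple of $p$, so $H_0(\gamma)=R_p$. Along $\alpha$ and $\beta$ it is $\nu$, which is prime to $p$. So for these two circles $H_1=0$ and $H_0$ is finite. Therefore $H_1(O)$ is a subgroup of finite index in $R_p^{e\nu}$.

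For $U_2$ the same argument applies with $O=L\setminus\{\rho=0\}$ and with stalk
$$R=\Z[t]/(1+t+\dots+t^{p^2-1})=\Z[t]/(\Phi_p\Phi_{p^2}),$$
where $\Phi_j$ is the cyclotomic polynomial. The zeros of $\rho$ form the single circle $x_3^p=x_1^{p+1}$. The winding numbers of $\rho$ along $\alpha,\beta,\gamma$ are $p,1,p^2$, and $\gamma$ is homotopic to $\alpha^p$ in the first solid torus. Thus
$$H_0(\gamma)=H_1(\gamma)=R,\qquad H_1(\beta)=0,\qquad H_1(\alpha)=\ker(t^p-1)=\Phi_{p^2}R.$$
The map $H_1(\gamma)\to H_1(\alpha)$ is multiplication by $1+t^p+\dots+t^{p(p-1)}=\Phi_{p^2}$, so it is onto. By (\ref{mv}) the group $H_1(O)$ is the kernel of $R\to R/(t^p-1)\oplus R/(t-1)$. It is free of rank $(p^2-1)-(p-1)$.
\end{proof}

Choose generators $a,b$ of $H^1$ and $H^2$ of $L$ with coefficients in $\F_p$, and generators $a',b'$ for $L'$.

\begin{prop}\label{xi}
The group $H^4(M)$ is free of rank $2g$. There is a class $\xi\in H^3(M;\F_p)$ whose restriction to $L\times L'$ is $b\times a'$.
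\end{prop}

\begin{proof}
The space $H^3(L\times L';\F_p)$ has the basis
$$ab\times1,\quad 1\times a'b',\quad b\times a',\quad a\times b'.$$
The mod $p$ Bockstein sends $a$ to a nonzero multiple of $b$. It kills $b$ and $b'$, and it kills $a'$ because $H_1(L')=\Z/p^2$. So its kernel $J$ in degree $3$ is spanned by the first three classes. The annihilator $J^\perp$ under the cup product is spanned by $b\times a'$.

Let $J_i$ be the image of $H^3(U_i;\F_p)$ in the cohomology of the boundary $L\times L'$. By Lemma \ref{free} all classes in $H^3(U_i;\F_p)$ are reductions of integral classes, so $J_i\subset J$. By Poincar\'e duality $J_i=J_i^\perp\supset J^\perp$. Hence $b\times a'$ extends to both $U_1$ and $U_2$, and therefore to $M$.

Now consider the integral sequence
$$H^3(U_1)\oplus H^3(U_2)\to H^3(L\times L')\to H^4(M)\to H^4(U_1)\oplus H^4(U_2)\to H^4(L\times L').$$
We have $H^3(L\times L')=\Z^2\oplus\Z/p$, and its reduction mod $p$ is $J$. The orientation classes of $L'$ and $L$ extend by means of the maps $U_1\to L'$ and $U_2\to L$. So the cokernel of the first arrow is a quotient of $\Z/p$. It vanishes mod $p$, since $b\times a'$ is the reduction of an integral class on $U_1$. Thus the first arrow is onto. The last group is finite, so $H^4(M)$ has finite index in $H^4(U_1)\oplus H^4(U_2)$.
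\end{proof}

\section{Proof of {\sc(d)} and {\sc(e)}}

Regard $Z_0$ as an affine variety. It is the open cone over its link $M'$. Let $\Sigma$ be the surface $x^2+y^{2g+1}+z^{4g+2}=0$. The circle acts freely on its link $K$, with weights $(2g+1,2,1)$. This makes $K$ a circle bundle with Euler number $-1$ over a curve of genus $g$. So $H_1(K)=\Z^{2g}$.

The divisor $u=0$ in $Z_0$ is $\Sigma\times\C$, and its complement is $\C^*\times\C^3$. Therefore the map of Borel--Moore homology
$$H_j^{BM}(\Sigma\times\C)\to H_j^{BM}(Z_0)$$
is an isomorphism for $j\leq5$. For $j=4$ we get $H_3(M')=H_1(K)=\Z^{2g}$. By Proposition \ref{xi} also $H_3(M)=\Z^{2g}$.

Consequently, for both singularities the intersection form of the Milnor fiber is the sum of a zero form of rank $2g$ and a unimodular form. A parallelizable $8$-dimensional handlebody with handles of index $4$ is determined by its intersection form \cite{Wa}. So each link is the connected sum of $2g$ copies of $S^3\times S^4$ and a homotopy sphere. This proves {\sc(d)}.

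Let $\widetilde\Sigma\to\Sigma$ be a resolution. By Lemma \ref{low} the map
$$H_3^{BM}(\widetilde\Sigma)=H^1(\widetilde\Sigma)\to H^1(K)=H_3^{BM}(\Sigma)$$
is onto. Hence so is $H_5^{BM}(\widetilde\Sigma\times\C)\to H_5^{BM}(Z_0)$. After a smooth proper modification of $\widetilde\Sigma\times\C$, which is surjective on Borel--Moore homology, this map factors through a resolution $\widetilde Z_0$. Therefore
$$H^3(\widetilde Z_0)=H_5^{BM}(\widetilde Z_0)\to H_5^{BM}(Z_0)=H^3(M')$$
is onto. The link is $2$-connected and has no torsion, so $P^j(M';k)=H^j(M';k)$ for all $j<4$ and all $k$. Lemma \ref{stalk} gives {\sc(e)}.\qed

\section{Proof of {\sc(f)}}

We will show that the class $\xi$ of Proposition \ref{xi} is not in $P^3(M;\F_p)$. By Lemma \ref{stalk} it will follow that $\E(Z_1,k)\not\simeq IC(Z_1,k)$. This implies {\sc(f)}, since $IC(Z_1,k)$ is indecomposable with dense support. By Lemma \ref{test} it is enough to find a holomorphic map $\phi$ from a ball to $Z_1$ such that $\phi^*\xi\neq0$ on the complement of $\phi^{-1}(0)$.

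\medskip\noindent{\sc A region where $\xi$ is known}. For a point $(x,y)\in Z_1$ with $x,y\neq0$, define $\e_1,\e_2$ by (\ref{scale}) with $\tau_1=\|x\|$ and $\tau_2=\|y\|$. Let $\Omega$ be the set where $\e_1,\e_2\leq\delta$. The number $\Delta=d_qd_\rho-d_Ad_B$ is positive and
$$\|x\|^\Delta=\e_1^{d_B}\e_2^{d_q},\qquad\|y\|^\Delta=\e_1^{d_\rho}\e_2^{d_A}.$$
So for small $\delta$ the set $\Omega$ lies in the punctured conical neighborhood of $0$. By Lemma \ref{trans} it is a fiber bundle over $(0,\delta]^2$. One of its fibers is the set $U_1\cap U_2$ of \S\ref{link}. Normalizing $x$ and $y$ and applying the tubular retractions we get a homotopy equivalence
$$(\kappa,\kappa'):\Omega\to L\times L',\qquad\hbox{and}\qquad\xi|_\Omega=\kappa^*b\cup\kappa'^*a'.$$

\medskip\noindent{\sc The map}. For $u$ in a small ball $G\subset\C^3$ around $0$, define $s=s(u)$ with $s(0)=0$ by the implicit equation
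$$s\,\big(1+s^{\nu(p^2-2)}\rho(u)^\nu\big)=A(u).$$
Thus $s$ equals $A$ times a function close to $1$. Put $\phi(u)=(x,y)$, where
$$x=(s^pu_1,\ s^{p^2}u_2,\ s^{p+1}u_3),\qquad y=(s,\ s^{p^2-1}\rho(u),\ 0).$$
Then $B(y)=s^{p^2}\rho(u)=\rho(x)$. Since $\nu=d_A+1$, we also have
$$A(x)=s^{d_A}A(u)=s^\nu+s^{\nu(p^2-1)}\rho(u)^\nu=q(y).$$
So $\phi$ maps $G$ to $Z_1$, and $\phi^{-1}(0)=\{A=0\}$.

\medskip\noindent{\sc The pull-back of $\xi$}. Fix a small $\eta>0$. For $\eta'$ much smaller than $\eta$ let
$$\Theta=\{\|u\|=\eta,\ |A(u)|=\eta'\}\simeq L\times S^1,$$
the coordinate on $S^1$ being $\arg A$. On $\Theta$ we have $\|x\|=\eta|s|$ and $\|y\|^{p^2}\sim|s|$ as $\eta'\to0$. Hence $\e_1=O(|s|)$ and $\e_2=O(|s|^{p^2-2})$. So $\phi(\Theta)\subset\Omega$ for small $\eta'$.

The normalization of $y$ is close to $(s/|s|,0,0)$, which runs once around a generator of $H_1(L')$. Therefore $\phi^*\kappa'^*a'=1\times\theta$, where $\theta$ generates $H^1(S^1;\F_p)$. On the slice $L\times\{1\}$ the normalization of $x$ is close to that of $u$, so $\kappa\phi$ is homotopic to the identity there. Therefore $\phi^*\kappa^*b=b\times1+c\times\theta$ for some $c\in H^1(L;\F_p)$. We conclude that
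$$\phi^*\xi|_\Theta=b\times\theta\neq0.$$
As $H^3(G;\F_p)=0$, the class $\phi^*\xi$ does not extend to $G$.\qed

\section{Appendix}

We prove Lemma \ref{trans}. For $\e=0$ the set $U_1\cap U_2$ is $L\times L'$, which is cut out transversally in the product of spheres. The first assertion follows by compactness.

For the second assertion let $S'=\{\|y\|=1\}$. We use three facts:
\begin{description}
\item[\rm(i)] $dB:T_yS'\to\C$ is onto along $L'$;
\item[\rm(ii)] $(dB,dq):T_yS'\to\C^2$ is onto along $L'\cap\{q=0\}$;
\item[\rm(iii)] $|A|\leq C|dA|$ for $\|x\|\leq1$.
\end{description}
Here and below $C$ denotes constants independent of $\e$. On the curve $B=q=0$, away from the origin, all coordinates are nonzero. There $dB$ and $dq$ are independent, since $dq\neq0$ and only $dB$ involves $dy_3$. The weighted Euler field is transverse to $S'$ and is tangent to the zero sets of $B$ and $q$. This gives (i) and (ii). Euler's formula gives (iii).

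Suppose that transversality fails at $(x,y)\in U_1(\e)$, with $\e_1>0$. Then for some $(\lambda,\mu)\in\C^2\setminus\{0\}$ we have
$$\lambda\,dA=\mu\e_2\,d\rho,\qquad{\rm Re}\,(\mu\,dB-\lambda\e_1\,dq)=0\ \hbox{ on }T_yS'.$$
Since $|B(y)|\leq C\e_2$, the point $y$ is close to $L'$. By (i), the second equation gives $|\mu|\leq C\e_1|\lambda|$. So $\lambda\neq0$, and the first equation gives $|dA|\leq C\e_1\e_2$. By (iii),
$$\e_1|q(y)|=|A(x)|\leq C\e_1\e_2.$$
Hence $y$ is close to $L'\cap\{q=0\}$. For small $\delta$ the second equation now contradicts (ii), because $(\mu,\lambda\e_1)\neq0$.

The proof for $U_2$ is the same, with $(A,\rho,x)$ and $(B,q,y)$ interchanged.\qed

\begin{thebibliography}{BFSV}
\bibitem[Ba]{Ba} D.~Barden, {\it Simply connected five-manifolds}, Ann. of Math. 82 (1965).
\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, {\it Faisceaux pervers}, Ast\'erisque 100 (1982).
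\bibitem[BFSV]{BFSV} L.~Birbrair, A.~Fernandes, J.~E.~Sampaio, M.~Verbitsky, {\it Multiplicity of singularities is not a bi-Lipschitz invariant}, Math. Ann. 377 (2020).
\bibitem[DK]{DK} A.~Durfee, L.~Kauffman, {\it Periodicity of branched cyclic covers}, Math. Ann. 218 (1975).
\bibitem[GS]{GS} H.~Gillet, C.~Soul\'e, {\it Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996).
\bibitem[GM1]{GM1} M.~Goresky, R.~MacPherson, {\it Intersection homology theory}, Topology 19 (1980).
\bibitem[GM2]{GM2} M.~Goresky, R.~MacPherson, {\it Intersection homology II}, Invent. Math. 72 (1983).
\bibitem[GM3]{GM3} M.~Goresky, R.~MacPherson, {\it Stratified Morse theory}, Springer, 1988.
\bibitem[HW]{HW} C.~Hone, G.~Williamson, {\it Geometric extensions}, arXiv:2309.11780.
\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner, G.~Williamson, {\it Parity sheaves}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Kr]{Kr} M.~Kreck, {\it Surgery and duality}, Ann. of Math. 149 (1999).
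\bibitem[LS]{LS} L\^e D.~T., K.~Saito, {\it The local $\pi_1$ of the complement of a hypersurface with normal crossings in codimension $1$ is abelian}, Ark. Mat. 22 (1984).
\bibitem[Lu]{Lu} I.~Luengo, {\it The $\mu$-constant stratum is not smooth}, Invent. Math. 90 (1987).
\bibitem[Mc]{Mc} P.~McNamara, {\it Non-perverse parity sheaves on the flag variety}, arXiv preprint (2018).
\bibitem[Mi]{Mi} J.~Milnor, {\it Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, 1968.
\bibitem[Sm]{Sm} S.~Smale, {\it On the structure of $5$-manifolds}, Ann. of Math. 75 (1962).
\bibitem[SS]{SS} J.~Steenbrink, J.~Stevens, {\it Topological invariance of the weight filtration}, Indag. Math. 46 (1984).
\bibitem[To]{To} B.~Totaro, {\it Topology of singular algebraic varieties}, Proc. ICM 2002, arXiv:math/0304296.
\bibitem[Wa]{Wa} C.~T.~C.~Wall, {\it Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962).
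\bibitem[We]{We} A.~Weber, {\it Pure homology of algebraic varieties}, Topology 43 (2004).
\end{thebibliography}
\end{document}
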